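\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\d{\partial}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\D{\mathbb D}
\def\cH{\mathcal H}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Quantum torus symmetries of CKP hierarchies]{Theta function and arithmetic quantum torus symmetries of the CKP and multi-component CKP hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Li stated that certain additional flows of the $N$-component CKP hierarchy form $N$ copies of the positive half of the quantum torus algebra. We show that those flows violate the quantum torus relations, and we use theta functions to construct flows that satisfy them for every $q=e^{2\pi i\tau}$. When $|q|\ne1$ the indices fill a half-plane instead of a quadrant. When $\tau\in\Z+\sqrt d$, with $d$ a non-square integer, we obtain $N$ copies of the whole algebra. For the exponential flows of the CKP hierarchy, with $q$ not a root of unity, we prove that the whole algebra occurs only for these $\tau$, and that the positive half occurs exactly when $\tau$ is a quadratic integer. For $N\ge2$, off-diagonal flows give $\mathfrak{gl}_{\lfloor N/2\rfloor}$ over the whole quantum torus for every $q$.
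\end{abstract}

\maketitle

\section{Introduction}

The additional symmetries of the KP hierarchy were found by Orlov and Schulman \cite{OS}. They are generated by monomials in the Lax operator $L$ and a conjugate operator $M$. Exponentials of $L$ and $M$ lead to the quantum torus Lie algebra, or sine algebra \cite{FFZ}. This algebra $QT$ has a basis $J_{n,m}$, $(n,m)\in\Z^2\setminus\{0\}$, with
\begin{equation}\label{qt}
[J_{n,m},J_{l,k}]=(q^{ml}-q^{nk})J_{n+l,m+k},\qquad q=e^{2\pi i\tau}.
\end{equation}
We write $QT_\ge$ for the subalgebra with $n\ge0$, and $QT_+$ for the smaller subalgebra with $n,m\ge0$, which is called the positive half. The quantum torus appears in the melting crystal model \cite{NT}. Li and He \cite{LH} introduced the corresponding KP flows, and related flows have been studied for Toda and modified KP hierarchies \cite{WL,LC}.

The CKP hierarchy \cite{DJKM} is the reduction $L^*=-L$. Its polynomial additional symmetries were constructed in \cite{HTFM}, and their action on tau functions was studied in \cite{CW,YGC}. Its multi-component version is treated in \cite{KL,Z}. Liu and Li \cite{LL} considered the flows generated by
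\begin{equation}\label{old}
C_{nm}=e^{nM}q^{mL}-q^{-mL}e^{nM}.
\end{equation}
Theorems 3.4 and 5.2 of \cite{LL} state that these flows form $QT_+$, and $N$ copies of $QT_+$ in the $N$-component case. These flows are symmetries, but they do not satisfy \eqref{qt}. Their bracket has a second term, as in the trigonometric Lie algebras of \cite{GL,GLTW} (Remark \ref{counter}). The existence of a quantum torus of additional flows therefore needs a new argument.

We settle this question and go beyond the positive half. A \emph{quadratic integer} is an irrational root, real or not, of a monic quadratic polynomial over $\Z$. We write $\tau\in\Z+\sqrt d$ when $(\tau+r)^2=d$ for some integer $r$ and some non-square integer $d$. For $q$ not a root of unity, the results are as follows.
\begin{enumerate}
\item For every $N\ge1$ there are explicit additional flows forming $QT_+^{\oplus N}$. If $|q|\ne1$ there are flows forming $QT_\ge^{\oplus N}$. If $\tau\in\Z+\sqrt d$ there are flows forming $QT^{\oplus N}$ (Theorems \ref{main} and \ref{multi}).
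\item Consider the CKP flows generated by finite linear combinations of operators $e^{\beta M}e^{\alpha L}$ with $\alpha,\beta\in\C$. They contain $QT_+$ if and only if $\tau$ is a quadratic integer. They contain $QT$ if and only if $\tau\in\Z+\sqrt d$. The diagonal flows of this kind in the $N$-component case obey the same criteria, and contain at most $N$ copies (Theorems \ref{class} and \ref{sharp}).
\item For $N\ge2$ and every $q$, off-diagonal flows form $\mathfrak{gl}_{\lfloor N/2\rfloor}$ over the whole quantum torus (Theorem \ref{off}).
\end{enumerate}

The construction uses a quantum torus that commutes with its own adjoint. Pairs of commuting quantum tori are known from the work of Rieffel \cite{R} and from Faddeev's modular double \cite{F}. Spiridonov's elliptic modular double \cite{Sp} is an analogue with theta function coefficients. Quadratic irrationalities also play a special role in Manin's work on quantum tori \cite{M}. What we add is the requirement that the $C$ type involution exchange the two tori, the solution of this requirement, and the proof that exponential flows admit no other mechanism.

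Section 2 recalls the CKP hierarchy. Section 3 constructs the symmetries, and Section 4 proves the arithmetic criteria. Sections 5 and 6 treat the multi-component hierarchy.

\section{The CKP hierarchy}

Let $t=(t_1,t_3,\dots)$, $x=t_1$ and $\d=\d/\d x$, and let $*$ be the formal adjoint. A solution of the CKP hierarchy is an operator $\Phi=1+\sum_{j\ge1}\omega_j\d^{-j}$ with $\omega_j\in\C[[t]]$ such that
\begin{equation}\label{ckp}
\Phi^*=\Phi^{-1},\qquad \d_{t_k}\Phi=-(L^k)_-\Phi,\qquad L=\Phi\d\Phi^{-1},\qquad k=1,3,\dots
\end{equation}
The coefficient of $\d^{-1}$ in $L$ is $-\d_x\omega_1$. Put $\xi=\sum t_kz^k$. The wave function $w=\Phi e^\xi$ and the Orlov--Schulman operator $M=\Phi(\sum kt_k\d^{k-1})\Phi^{-1}$ satisfy
\[
M^pL^sw=z^s\d_z^pw .
\]

We use the skew-symmetric form $\la f,g\ra=\Res f(z)g(-z)$, where $\Res$ is the coefficient of $z^{-1}$. The standard identity $\Res(Xe^{xz})(Ye^{-xz})=\operatorname{res}_\d XY^*$ \cite{D} and the relation $\Phi\Phi^*=1$ give
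\begin{equation}\label{res}
B_-=\sum_{j\ge0}(-1)^j\la Bw,\d^jw\ra\,\d^{-j-1}
\end{equation}
for every pseudo-differential operator $B$.

We use Sato's correspondence in the following form \cite{S,DJKM}. Solutions of \eqref{ckp} are in bijection with the linear maps $K:\C[z]\to z^{-1}\C[[z^{-1}]]$ such that
\begin{equation}\label{iso}
\la Kf,g\ra+\la f,Kg\ra=0 .
\end{equation}
The wave function is the unique series $(1+O(z^{-1}))e^\xi$ whose Taylor coefficients in $t$ lie in the graph of $K$. Explicitly,
\begin{equation}\label{wave}
w=(1+K)\phi,\qquad \phi=e^\xi-e^\xi\,\pi_+\big((e^{-\xi}-1)K\phi\big),
\end{equation}
where $\pi_+$ keeps the non-negative powers of $z$. Put $\pi_-=1-\pi_+$. The second equation is a recursion in the order in $t$. Hence each Taylor coefficient of $\phi$ is a polynomial in $z$ and in finitely many matrix entries $K_{ij}$. Moreover
\begin{equation}\label{om}
\omega_1=\la w,e^\xi\ra=\la Ke^\xi,e^\xi\ra+O(K^2).
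\end{equation}

A growth condition is needed to sum series such as \eqref{old} for a complex number $q$. We call a solution \emph{analytic} if $|K_{ij}|\le c^{\,i+j+1}$ for some $c$ and all $i,j\ge0$. The corresponding maps $K$ form a vector space $\mathcal S$. It contains all CKP solutions in the big cell of the Segal--Wilson Grassmannian \cite{SW}. By truncating $K$, any finite set of Taylor coefficients of a formal solution can be matched by an analytic one.

Let $\cH$ be the space of germs of holomorphic functions on punctured neighbourhoods of $z=\infty$. Then $\cH=\cH_+\oplus\cH_-$, where $\cH_+$ consists of the entire functions and $\cH_-$ of the germs vanishing at $\infty$. The form $\la\,,\ra$ is defined on $\cH$ by a contour integral, and both summands are isotropic. Let $\|\cdot\|_\rho$ be the maximum on the circle $|z|=\rho$. By Cauchy's estimates, the solution is analytic exactly when $K$ extends to a map $\cH_+\to\cH_-$ such that, for some $\rho$ and $c$,
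\begin{equation}\label{bound}
Kf\text{ is holomorphic on }|z|\ge\rho,\qquad \|Kf\|_\rho\le c\|f\|_\rho\qquad(f\in\cH_+).
\end{equation}
The graph $W=(1+K)\cH_+$ is then isotropic.

\section{Quantum torus symmetry of the CKP hierarchy}

Let $T^\beta h(z)=h(z+\beta)$. Let $\mathcal R$ be the algebra of finite sums
\[
P=\sum_jf_j(z)T^{\beta_j},\qquad f_j\text{ entire},\quad \beta_j\in\C\text{ distinct}.
\]
It acts on $\cH$ and preserves $\cH_+$. The adjoint with respect to $\la\,,\ra$ is given by $f(z)^\dagger=f(-z)$ and $(T^\beta)^\dagger=T^\beta$. The $C$ type condition defines the Lie algebra
\[
\mathfrak r=\{P\in\mathcal R: P^\dagger=-P\}.
\]
To $P$ we attach the operator $\widehat P=\sum_je^{\beta_jM}f_j(L)$. As in \cite{LL}, $\widehat P_-$ means the series obtained by expanding $\widehat P$ in the monomials $M^pL^s$ and taking the negative part of each term.

For $P\in\mathfrak r$ and $K\in\mathcal S$ put $m_P=\pi_+P(1+K)$ and
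\begin{equation}\label{flow}
\d_PK=-P(1+K)+(1+K)m_P=Km_P-\pi_-PK .
\end{equation}
This is the usual infinitesimal action on the Grassmannian. Through \eqref{wave} it acts on $w$, $\Phi$ and $L$. The next theorem extends the known facts about polynomial flows \cite{HTFM} to $\mathfrak r$.

\begin{theorem}\label{sym}
Let $P,Q\in\mathfrak r$.
\begin{enumerate}
\item $\d_P$ is a vector field on $\mathcal S$. It preserves \eqref{ckp} and commutes with all $\d_{t_k}$.
\item On every analytic solution, each Taylor coefficient of the series $\widehat P_-$ converges absolutely, and $\d_P\Phi=-\widehat P_-\Phi$.
\item $[\d_P,\d_Q]=\d_{[P,Q]}$.
\item If $\d_PL=0$ on all analytic solutions, then $P=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Cauchy's formula, $\d_PK$ satisfies \eqref{bound} with a larger $\rho$. Since $\cH_-$ and $W$ are isotropic, the left side of \eqref{iso} for $\d_PK$ equals
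\[
-\la P(1+K)f,(1+K)g\ra-\la(1+K)f,P(1+K)g\ra=0 .
\]
Thus $K+\varepsilon\d_PK$ lies in $\mathcal S$ and gives a solution for every $\varepsilon$. The derivation $\d_P$ acts only on $K$, so it commutes with $\d_{t_k}$.

(2) Let $h$ be a Taylor coefficient of $w$. The expansion of $f_j(z)h(z+\beta_j)$ in the functions $z^s\d_z^ph$ converges absolutely and uniformly on a large circle. By \eqref{res}, the series $\widehat P_-$ therefore converges, and
\begin{equation}\label{hat}
\widehat P_-=\sum_{j\ge0}(-1)^j\la Pw,\d^jw\ra\,\d^{-j-1}.
\end{equation}
The operator $B=-(\d_P\Phi)\Phi^{-1}$ has negative order and satisfies $Bw=-\d_Pw$. By \eqref{wave} and \eqref{flow},
\[
Pw-Bw=(1+K)(m_P\phi+\d_P\phi).
\]
The Taylor coefficients of this series lie in $W$, so its pairing with $\d^jw$ is zero. Now \eqref{res} gives $B=\widehat P_-$.

(3) Write $\equiv$ for equality modulo maps with values in $W$. Differentiating \eqref{flow} gives
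\[
\d_P\d_QK\equiv QP(1+K)-Q(1+K)m_P-P(1+K)m_Q .
\]
Hence $[\d_P,\d_Q]K\equiv-[P,Q](1+K)\equiv\d_{[P,Q]}K$. The first and last maps take values in $\cH_-$, and $\cH_-\cap W=0$. So they are equal.

(4) Take $K=\varepsilon g\la g,\cdot\ra$ with $g=1/(z+\zeta)$. Then $K\in\mathcal S$, and $\la g,h\ra=h(\zeta)$ for entire $h$. By \eqref{om} and \eqref{flow},
\begin{equation}\label{test}
\d_P\omega_1=2\varepsilon\la g,e^\xi\ra\la g,Pe^\xi\ra+O(\varepsilon^2).
\end{equation}
At $t=(x,0,0,\dots)$ the coefficient of $\varepsilon$ is $2\sum_jf_j(\zeta)e^{(2\zeta+\beta_j)x}$. If $\d_PL=0$, this is independent of $x$ for every $\zeta$. Hence all $f_j$ vanish.
\end{proof}

From now on $q^y$ means $e^{2\pi i\tau y}$, and $c_j=q^{j/2}-q^{-j/2}$.

\begin{remark}\label{counter}
The operator \eqref{old} is $\widehat P$ for $P=q^{mz}T^n-T^nq^{-mz}$. We have $C_{10}=0$. Relation \eqref{qt} for the indices $(1,0)$ and $(0,1)$ would therefore force the flow of $C_{11}$ to vanish when $q\ne1$. This contradicts Theorem \ref{sym}(4). For $F_{n,m}=q^{nm/2}(q^{mz}T^n-T^nq^{-mz})$, the correct relation is
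\[
[F_{n,m},F_{l,k}]=c_{nk-ml}F_{n+l,m+k}+c_{nk+ml}F_{n+l,m-k}.
\]
This is a trigonometric bracket of type $D$ in the terminology of \cite{GL,GLTW}.
\end{remark}

To remove the second term, suppose that a subalgebra $\mathcal B\subset\mathcal R$ commutes elementwise with $\mathcal B^\dagger$. Then
\begin{equation}\label{double}
[P-P^\dagger,Q-Q^\dagger]=[P,Q]-[P,Q]^\dagger\qquad(P,Q\in\mathcal B).
\end{equation}
So $P\mapsto P-P^\dagger$ is a Lie homomorphism $\mathcal B\to\mathfrak r$. We look for such a $\mathcal B$ with two $q$-commuting generators. For a nonzero entire function $f$ put
\[
D(f,\beta)=T^{\beta/2}f\,T^{\beta/2},\qquad \Delta_\beta f(z)=\frac{f(z+\beta/2)}{f(z-\beta/2)},\qquad \check f(z)=f(-z).
\]
Then $D(f,\beta)^\dagger=D(\check f,\beta)$ and $\Delta_\beta\check f(z)=1/\Delta_\beta f(-z)$. We also have
\[
D(f,\beta)D(g,\gamma)=D\big(f(z-\gamma/2)\,g(z+\beta/2),\ \beta+\gamma\big).
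\]
Consequently, for a constant $\kappa$,
\begin{equation}\label{crit}
D(g,\gamma)D(f,\beta)=\kappa D(f,\beta)D(g,\gamma)\iff\Delta_\gamma f=\kappa\,\Delta_\beta g .
\end{equation}

\begin{lemma}\label{pair}
Let $\eta\in\C\setminus\mathbb Q$, and let $f,g$ be nonzero entire functions such that
\begin{equation}\label{cond}
\begin{gathered}
\Delta_1f=e^{\pi i\tau},\qquad \Delta_\eta g=e^{-\pi i\tau},\\
\Delta_\eta f(z)\,\Delta_\eta f(-z)=1,\qquad \Delta_1g(z)\,\Delta_1g(-z)=1.
\end{gathered}
\end{equation}
Put $U=D(f,\eta)$, $V=D(g,1)$ and
\[
P_{n,m}=U^nV^m-(U^nV^m)^\dagger\in\mathfrak r .
\]
Here $n,m\ge0$. We also allow $n<0$ if $f$ has no zeros, and $m<0$ if $g$ has no zeros. Then the $P_{n,m}$ satisfy \eqref{qt}. If $q$ is not a root of unity, those with $(n,m)\ne(0,0)$ are linearly independent.
\end{lemma}

\begin{proof}
The first line of \eqref{cond} gives $\Delta_1f=q\Delta_\eta g$ and $\Delta_1\check f=\Delta_\eta g$. By \eqref{crit}, $VU=qUV$ and $[U^\dagger,V]=0$. Taking adjoints gives $[U,V^\dagger]=0$. The second line gives $[U,U^\dagger]=[V,V^\dagger]=0$. The monomials $U^nV^m$ satisfy \eqref{qt}, and by \eqref{double} so do the $P_{n,m}$.

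Each $P_{n,m}$ is a function times $T^{n\eta+m}$, and these shifts are distinct. It remains to show that $P_{n,m}\ne0$. If $U^nV^m$ equals its adjoint, then it commutes with $U$ and $V$. This gives $q^n=q^m=1$, so $n=m=0$.
\end{proof}

For $\operatorname{Im}\eta>0$ let $\theta(z|\eta)=\sum_{j\in\Z}e^{\pi ij^2\eta+2\pi ijz}$.

\begin{theorem}\label{main}
In each of the following cases, the additional flows $\d_{n,m}=\d_{P_{n,m}}$ are symmetries of the CKP hierarchy and satisfy
\[
[\d_{n,m},\d_{l,k}]=(q^{ml}-q^{nk})\,\d_{n+l,m+k}.
\]
If $q$ is not a root of unity, they form a faithful copy of the algebra indicated.
\begin{itemize}
\item[(a)] For arbitrary $\tau$, take any $\eta$ with $\operatorname{Im}\eta>0$ and
\[
f=e^{\pi i\tau z}\,\theta\Big(z+\frac{\tau\eta}2\,\Big|\,\eta\Big),\qquad
g=e^{-\pi i\tau z/\eta}\,\theta\Big(\frac{z+\tau/2}{\eta}\,\Big|-\frac1\eta\Big).
\]
The algebra is $QT_+$.
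\item[(b)] For $|q|\ne1$, take $\eta=\pm\tau$ with $\operatorname{Im}\eta>0$, $f$ as in {\rm(a)}, and $g=e^{-\pi i\tau z/\eta}$. The algebra is $QT_\ge$.
\item[(c)] For a quadratic integer $\tau$, let $r$ be the integer with $\tau^2-r\tau\in\Z$. Take $\eta=\tau$, $g=e^{-\pi iz}$ and
\[
f=e^{\pi i(\tau-r)z}\cos\pi z\quad(r\text{ odd}),\qquad f=e^{\pi i(\tau-r)z}\quad(r\text{ even}).
\]
For odd $r$ the algebra is $QT_\ge$. For even $r$, that is, for $\tau\in\Z+\sqrt d$, it is the whole of $QT$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{sym} and Lemma \ref{pair}, it suffices to check \eqref{cond}.

(a) The quasi-periodicity of $\theta=\theta(\cdot|\eta)$ reads $\Delta_1\theta=1$ and $\Delta_{\pm\eta}\theta=e^{\mp2\pi iz}$. Using it for the moduli $\eta$ and $-1/\eta$, we find
\begin{align*}
\Delta_1f&=e^{\pi i\tau}, & \Delta_\eta f&=e^{\pi i\tau\eta}e^{-2\pi i(z+\tau\eta/2)}=e^{-2\pi iz},\\
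\Delta_\eta g&=e^{-\pi i\tau}, & \Delta_1g&=e^{-\pi i\tau/\eta}e^{2\pi i(z+\tau/2)/\eta}=e^{2\pi iz/\eta}.
\end{align*}

(b) Here $\Delta_\eta g=e^{-\pi i\tau}$ and $\Delta_1g=-1$, and $g$ has no zeros.

(c) The conditions on $g$ hold as in (b). Since $\Delta_1\cos\pi z=-1$, we have $\Delta_1f=e^{\pi i\tau}$ for both parities of $r$. An even factor of $f$ cancels in $\Delta_\tau f(z)\Delta_\tau f(-z)$, so this product equals $e^{2\pi i(\tau^2-r\tau)}=1$. For even $r$, neither $f$ nor $g$ has zeros.
\end{proof}

For $\tau=\sqrt d$ the flows are indexed by the ring $\Z[\sqrt d]$. With $\gamma=m+n\sqrt d$ and $\gamma'=m-n\sqrt d$, they read
\[
\d_{n,m}\Phi=2i\,q^{-nm/2}\Big(e^{\gamma M/2}\sin(\pi\gamma'L)\,e^{\gamma M/2}\Big)_-\Phi,\qquad n,m\in\Z .
\]

\section{Exponential quantum torus symmetry of the CKP hierarchy}

We now show that the conditions on $\tau$ in Theorem \ref{main}(c) are necessary. Throughout this section $q$ is not a root of unity. Thus $\tau\notin\mathbb Q$, and $c_j\ne0$ for $j\ne0$.

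For $\lambda=(\alpha,\beta)\in\C^2$ put $e_\lambda=D(e^{\alpha z},\beta)$ and $\iota\lambda=(-\alpha,\beta)$. The $e_\lambda$ form a basis of a subalgebra $\mathcal E\subset\mathcal R$, in which
\[
e_\lambda e_\mu=e^{\pi i\Omega(\lambda,\mu)}e_{\lambda+\mu},\qquad e_\lambda^\dagger=e_{\iota\lambda},\qquad
\Omega\big((\alpha,\beta),(\alpha',\beta')\big)=\frac{\beta\alpha'-\alpha\beta'}{2\pi i}.
\]
The \emph{exponential flows} are the $\d_P$ with $P\in\mathfrak e=\mathcal E\cap\mathfrak r$. They include the flows of \eqref{old} and those of Theorem \ref{main}(c). By Theorem \ref{sym} they form a Lie algebra isomorphic to $\mathfrak e$.

For $a=(n,m)$ and $b=(l,k)$ put $a\wedge b=ml-nk$. In the basis $X_{n,m}=q^{nm/2}J_{n,m}$, relation \eqref{qt} becomes
\begin{equation}\label{sine}
[X_a,X_b]=c_{a\wedge b}X_{a+b}.
\end{equation}
A \emph{realization} of $QT_+$ or $QT$ is a family of nonzero elements $X_a\in\mathfrak e$, with the corresponding index set, that satisfies \eqref{sine}. Every embedding into $\mathfrak e$ is a realization.

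We work in a completion of part of $\mathcal E$. Let $G\subset\C^2$ be a finitely generated $\iota$-stable subgroup, and fix an injective homomorphism $\ell:G\to\mathbb R$. Let $\D$ consist of the series $\sum_{\lambda\in G}\kappa_\lambda e_\lambda$ that have, for each real $c$, only finitely many nonzero terms with $\ell(\lambda)>c$. Geometric series show that $\D$ is a division ring.

For $X\ne0$ let $\lead X$ be the exponent in its support that maximizes $\ell$, and put $\deg X=\ell(\lead X)$. Then $\lead XY=\lead X+\lead Y$, and
\begin{equation}\label{leadc}
XY=\kappa YX\ne0\quad\Longrightarrow\quad e^{2\pi i\Omega(\lead X,\lead Y)}=\kappa .
\end{equation}
For $\Lambda\subset G$, let $\D_\Lambda$ be the set of series supported in $\Lambda$. We call a subgroup $I\subset G$ \emph{isotropic} if $\Omega(I,I)\subset\Z$. In that case $\D_I$ is a commutative field. Put $I^\perp=\{\mu\in G:\Omega(I,\mu)\subset\Z\}$.

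The first lemma adapts the classical dressing argument for commuting pseudo-differential operators.

\begin{lemma}\label{normal}
Two commuting elements $x_1,x_2\in\D$ can be conjugated simultaneously into $\D_I$ for some isotropic subgroup $I$.
\end{lemma}

\begin{proof}
Consider the isotropic subgroups $I$ for which some conjugate of the pair lies in $\D_{I^\perp}$. The zero subgroup is one of them. Since $G$ is finitely generated, we can choose a maximal one, and we assume $x_1,x_2\in\D_{I^\perp}$.

Suppose that one of the two elements, say $x_1$, is not in $\D_I$. Let $x\ne0$ be obtained from $x_1$ by deleting the terms supported in $I$. Those terms are central in $\D_{I^\perp}$, so $[x,x_2]=0$. Write $x=\kappa e_\lambda+x'$ with $\kappa\ne0$ and $\deg x'\le\ell(\lambda)-\delta$ for some $\delta>0$. The subgroup $I_1=I+\Z\lambda$ is isotropic and strictly contains $I$.

Split $\D_{I^\perp}=\D^0\oplus\D^1$, where $\D^0=\D_{I_1^\perp}$ and $\D^1=\D_{I^\perp\setminus I_1^\perp}$. Superscripts $0$ and $1$ will denote components in this splitting. We have
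\[
[e_\lambda,e_\mu]=2i\sin(\pi\Omega(\lambda,\mu))\,e_{\lambda+\mu}.
\]
Hence $\operatorname{ad}e_\lambda$ is bijective on $\D^1$, where it changes degrees by exactly $\ell(\lambda)$.

Suppose that $\deg x^1\le\ell(\lambda)-j\delta$, as is true for $j=1$. Choose $h\in\D^1$ with $[\kappa e_\lambda,h]=x^1$. Then $\deg h\le-j\delta$, and
\[
(1+h)x(1+h)^{-1}=x+[h,x](1+h)^{-1}
\]
differs from $x^0$ by terms of degree at most $\ell(\lambda)-(j+1)\delta$. We repeat this step. The product of the factors $1+h$ converges in $\D_{I^\perp}$. After conjugating the pair by it, we have $x,x_1\in\D^0$.

The $\D^1$ component of $[x,x_2]=0$ now reads $[x,x_2^1]=0$. Comparing leading terms gives $x_2^1=0$. So the pair lies in $\D_{I_1^\perp}$, contrary to the maximality of $I$.
\end{proof}

We call $(U,V)$ a \emph{$q$-pair} if $U,V\in\D$ are nonzero and $VU=q^{\pm1}UV$.

\begin{lemma}\label{two}
Let $(U,V)$ and $(U',V')$ be $q$-pairs such that $U,V$ commute with $U',V'$. If $Y\ne0$ commutes with all four elements, then $\lead Y=0$. In particular, $\D$ does not contain three mutually commuting $q$-pairs.
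\end{lemma}

\begin{proof}
Let $\lambda,\mu,\lambda',\mu',\nu$ be the leading exponents of $U,V,U',V',Y$. By \eqref{leadc}, the numbers $\Omega(\lambda,\mu)$ and $\Omega(\lambda',\mu')$ lie in $\pm\tau+\Z$, so they are irrational. In particular $\lambda,\mu$ is a basis of $\C^2$. The vectors that pair integrally with $\lambda$ and $\mu$ therefore form a group isomorphic to $\Z^2$.

This group contains $\nu$ and the independent vectors $\lambda',\mu'$. Hence $k\nu=k_1\lambda'+k_2\mu'$ for some integers with $k\ne0$. Pairing with $\lambda'$ and $\mu'$ shows that $k_1\Omega(\lambda',\mu')$ and $k_2\Omega(\lambda',\mu')$ are integers. So $k_1=k_2=0$ and $\nu=0$. A third $q$-pair would have both leading exponents zero, which contradicts \eqref{leadc}.
\end{proof}

The next proposition shows that every realization comes from two commuting quantum tori. Let $\mathcal C=\{(n,m)\in\Z^2:m>n>0\}$.

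\begin{proposition}\label{split}
Let $(X_a)$ be a realization of $QT_+$, and let $G$ contain the supports of $X_{0,1}$, $X_{0,2}$ and $X_{1,0}$. Then there are nonzero elements $Z_a,Z'_a\in\D$, $a\in\mathcal C$, such that
\begin{equation}\label{ZZ}
\begin{gathered}
X_a=Z_a-Z'_a,\qquad [Z_a,Z'_b]=0,\\
Z_aZ_b=q^{(a\wedge b)/2}Z_{a+b},\qquad Z'_aZ'_b=q^{-(a\wedge b)/2}Z'_{a+b}.
\end{gathered}
\end{equation}
They are given by
\begin{equation}\label{Zf}
Z_a=\tfrac12(X_a^{-1}X_{2a}+X_a),\qquad Z'_a=\tfrac12(X_a^{-1}X_{2a}-X_a).
\end{equation}
\end{proposition}

\begin{proof}
Put $x_j=X_{0,j}$ for $j=1,2$, and $y_k=X_{1,k}$ for $k\ge0$. Then
\begin{equation}\label{xy}
[x_j,y_k]=c_jy_{j+k},\qquad [y_k,y_l]=c_{k-l}X_{2,k+l}.
\end{equation}
By Lemma \ref{normal} we may conjugate so that $x_1,x_2\in\D_I$ with $I$ isotropic. We undo this conjugation in Step 3, before using $\dagger$.

\emph{Step 1: eigenvectors.} For $\mu\in G$, the map $\sigma_\mu(h)=e_\mu he_\mu^{-1}$ is an automorphism of the field $\D_I$. It multiplies each monomial by a scalar, and it depends only on the coset $\mu+I$. Decompose $y_k=\sum_{\mu\in G/I}y_k^{(\mu)}$ with $y_k^{(\mu)}\in\D_Ie_\mu$. On $\D_Ie_\mu$, the operator $\operatorname{ad}x_j$ is left multiplication by $x_j-\sigma_\mu x_j$.

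Put $s_\mu=(x_1-\sigma_\mu x_1)/c_1$. By \eqref{xy}, $y_k^{(\mu)}=s_\mu^k\,y_0^{(\mu)}$. From now on $\mu$ and $\nu$ range over the cosets on which $y_0$ has a nonzero component. For these, \eqref{xy} gives $x_j-\sigma_\mu x_j=c_js_\mu^j$. Hence
\begin{equation}\label{sum}
(x_j-\sigma_{\mu+\nu}x_j)/c_j=s_\mu^j+(\sigma_\mu s_\nu)^j,\qquad j=1,2.
\end{equation}
The left side is symmetric in $\mu$ and $\nu$. The first two power sums determine an unordered pair of elements of a field of characteristic zero. Therefore
\[
\{s_\mu,\sigma_\mu s_\nu\}=\{s_\nu,\sigma_\nu s_\mu\}
\]
as multisets. If $s_\mu\ne s_\nu$, it follows that $\sigma_\mu s_\nu=s_\nu$. If $s_\mu=s_\nu=s$, it follows that $\sigma_\mu s=\sigma_\nu s$, and we denote this element by $\tilde s$.

Let $\Sigma$ be the set of nonzero values of $s_\mu$. It is not empty, because $y_1\ne0$. For $s\in\Sigma$, let $Y_s\ne0$ be the sum of the $y_0^{(\mu)}$ with $s_\mu=s$. For $k\ge1$ and distinct $s,s'\in\Sigma$ we obtain
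\[
y_k=\sum_{s\in\Sigma}s^kY_s,\qquad Y_ss=\tilde sY_s,\qquad Y_ss'=s'Y_s .
\]
The sum converges because its terms are parts of $y_k$ with disjoint supports.

We claim that $\tilde s\notin\Sigma$. Let $s=s_\mu$. If $\tilde s=s$, then $(1-\sigma_\mu)^2x_1=0$. Since $\sigma_\mu$ is diagonal on monomials, this gives $s=0$, a contradiction. If $\tilde s=s'\in\Sigma$ with $s'\ne s$, then $\sigma_\mu s=s'=\sigma_\mu s'$, which is also impossible.

\emph{Step 2: the $(Y_s,s)$ are mutually commuting $q$-pairs.} By \eqref{xy},
\[
c_3[y_3,y_2]-c_1[y_4,y_1]=0 .
\]
Introduce the polynomial
\begin{align*}
p(u,v)&=c_3(u^3v^2-u^2v^3)-c_1(u^4v-uv^4)\\
&=-c_1uv(u-v)(u-qv)(u-q^{-1}v).
\end{align*}
Substituting the expansion of $y_k$, we get
\[
\sum_sp(s,\tilde s)Y_s^2+\sum_{\{s,s'\},\ s\ne s'}p(s,s')[Y_s,Y_{s'}]=0 .
\]
By \eqref{sum}, any coset $\mu+\nu+I$ that occurs in one of these terms determines the corresponding pair $\{s,\tilde s\}$ or $\{s,s'\}$. Since $\tilde s\notin\Sigma$, different terms have disjoint supports. So each term vanishes.

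From $p(s,\tilde s)=0$ and $\tilde s\ne s$ we get $sY_s=q^{\epsilon_s}Y_ss$ with $\epsilon_s=\pm1$. If $s'\ne s$, then $Y_s$ commutes with $s'$ but not with $s$. Thus $s'$ is not a scalar multiple of $s$, and $p(s,s')\ne0$. Hence $[Y_s,Y_{s'}]=0$. Lemma \ref{two} now gives $|\Sigma|\le2$.

\emph{Step 3: the signs.} For $s\in\Sigma$ and $\epsilon=\epsilon_s$ put
\[
Z^{(s)}_{n,m}=q^{-\epsilon nm/2}(q^{\epsilon/2}s)^m(\epsilon Y_s)^n .
\]
Then $Z^{(s)}_aZ^{(s)}_b=q^{\epsilon(a\wedge b)/2}Z^{(s)}_{a+b}$. It follows that the elements $\sum_s\epsilon_sZ_a^{(s)}$ satisfy \eqref{sine}. They agree with $X_a$ for $a=(1,m)$, $m\ge1$. Since $[X_{n-1,m-1},X_{1,1}]=c_{m-n}X_{n,m}$, induction on $n$ gives
\[
X_a=\sum_{s\in\Sigma}\epsilon_sZ_a^{(s)}\qquad(a\in\mathcal C).
\]

Now undo the conjugation. Suppose that all the $\epsilon_s$ have the same value $\epsilon$, and fix $a\in\mathcal C$. The elements $p_j=\epsilon X_{ja}$ are then the power sums of at most two commuting elements. Hence
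\[
p_1^3-3p_1p_2+2p_3=0 .
\]
This is an identity in $\mathcal E$. Applying $\dagger$ gives $-p_1^3-3p_1p_2-2p_3=0$. Thus $p_1p_2=0$, which is impossible in $\D$.

So $\Sigma$ has two elements with opposite signs, which proves \eqref{ZZ}. Formula \eqref{Zf} follows from $X_{2a}=Z_a^2-(Z'_a)^2$.
\end{proof}

\begin{theorem}\label{class}
Let $q=e^{2\pi i\tau}$ not be a root of unity.
\begin{enumerate}
\item $QT_+$ has a realization by exponential flows of the CKP hierarchy if and only if $\tau$ is a quadratic integer.
\item $QT$ has such a realization if and only if $\tau\in\Z+\sqrt d$.
\item No nonzero exponential flow commutes with all the flows of a realization.
\end{enumerate}
The criteria {\rm(1)} and {\rm(2)} also hold for embeddings.
\end{theorem}

\begin{proof}
Theorem \ref{main}(c) provides embeddings under the stated conditions. It remains to prove necessity and (3).

(1) Take $a=(1,3)$ and $b=(1,2)$, so that $a\wedge b=1$. Let $\lambda,\mu,\lambda',\mu'$ be the leading exponents of $Z_a,Z_b,Z'_a,Z'_b$. By \eqref{leadc} and \eqref{ZZ}, there are integers $r,r'$ with
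\[
\Omega(\lambda,\mu)=\tau+r,\qquad \Omega(\lambda',\mu')=-\tau+r'.
\]
The pairings between primed and unprimed vectors are integers. The Pl\"ucker identity for four vectors in $\C^2$ gives
\begin{equation}\label{pl}
(\tau+r)(-\tau+r')=\Omega(\lambda,\lambda')\Omega(\mu,\mu')-\Omega(\lambda,\mu')\Omega(\mu,\lambda')\in\Z .
\end{equation}
Thus $\tau$ is a quadratic integer.

(2) The four elements $X_{\pm1,0}$, $X_{0,\pm1}$ generate all the $X_a$. We may therefore choose $G$ to contain all supports. Define $Z_a$ and $Z'_a$ by \eqref{Zf} for every $a\ne0$.

Relation \eqref{sine} is invariant under $SL_2(\Z)$. Two nonzero lattice vectors that do not point in opposite directions can be moved into $\mathcal C$ by a single element of this group: first move them into the half-plane $n>0$, and then apply a shear. By Proposition \ref{split}, the $Z_a,Z'_a$ are nonzero and \eqref{ZZ} holds for all such $a,b$.

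For $b$ independent of $a$, this gives $Z_{-a}Z_aZ_b=Z_b$. So $Z_{-a}=Z_a^{-1}$, and likewise for $Z'$. With $X_0=0$ we obtain $X_{ka}=Z_a^k-(Z'_a)^k$ for all $k\in\Z$. Consider the elements
\[
B_k=X_aX_{(k+1)a}-\tfrac12(X_{2a}-X_a^2)X_{ka}\in\mathcal E .
\]
Their adjoints are $B_k^\dagger=X_aX_{(k+1)a}-\tfrac12(X_{2a}+X_a^2)X_{ka}$. Substitution gives
\[
B_k=X_a^2Z_a^k,\qquad B_k^\dagger=X_a^2(Z'_a)^k .
\]

Let $\nu=\lead X_a^2$. The support of $B_k$ contains $\iota\lead B_k^\dagger$. Hence
\[
\ell(\iota\nu)+k\,\ell(\iota\lead Z'_a)\le\ell(\nu)+k\,\ell(\lead Z_a)\qquad\text{for all }k\in\Z .
\]
The two slopes in $k$ must be equal. Since $\ell$ is injective, $\lead Z'_a=\iota\lead Z_a$.

In the notation of (1), this means that $\lambda'=\iota\lambda$ and $\mu'=\iota\mu$. Hence $\Omega(\lambda',\mu')=-\Omega(\lambda,\mu)$, and \eqref{pl} says that $(\tau+r)^2\in\Z$.

(3) Suppose that $0\ne Y\in\mathfrak e$ commutes with all the $X_a$. Choose $G$ to contain the support of $Y$ as well. By \eqref{Zf}, $Y$ commutes with the four elements $Z_a,Z_b,Z'_a,Z'_b$ used in (1). Lemma \ref{two} gives $\lead Y=0$. But $Y^\dagger=-Y$ forces the coefficient of $e_0$ in $Y$ to vanish, a contradiction.
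\end{proof}

For example, the exponential flows contain $QT$ when $\tau=\sqrt2$ or $\tau=i$. They contain $QT_+$ but not $QT$ when $\tau=(1+\sqrt5)/2$. They contain neither when $\tau=1/\sqrt2$.

Finally, entire coefficients do not allow the construction \eqref{double} to reach the whole algebra for any further value of $q$.

\begin{proposition}\label{units}
Let $U,V$ be invertible in $\mathcal R$. Suppose that $VU=qUV$ and that $U,V$ commute with $U^\dagger,V^\dagger$. Then $\tau\in\Z+\sqrt d$.
\end{proposition}

\begin{proof}
Choose a total order on the additive group $\C$. Comparing highest and lowest shifts shows that a unit of $\mathcal R$ involves only one shift. So $U=D(f,\beta)$ and $V=D(g,\gamma)$, where $f$ and $g$ have no zeros. By \eqref{crit},
\[
\Delta_\beta(f/\check f)=1,\quad \Delta_\gamma(f/\check f)=q,\quad \Delta_\gamma(g/\check g)=1,\quad \Delta_\beta(g/\check g)=q^{-1}.
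\]
In particular $\beta,\gamma\ne0$. Every Fourier mode $e^{2\pi ijz/\beta}$ of $f/\check f$ satisfies $e^{2\pi ij\gamma/\beta}=q$. Two different modes would make $q$ a root of unity. Hence $f$ is an exponential $e^{\alpha z}$ times an even function. In the same way, $g$ is $e^{\alpha'z}$ times an even function.

Write the assumed commutation relations in the form \eqref{crit} and evaluate them at $z=0$. The even factors drop out. So $e_{(\alpha,\beta)}$ and $e_{(\alpha',\gamma)}$ satisfy the same relations as $U$ and $V$. As in Lemma \ref{pair}, they give a realization of $QT$, and Theorem \ref{class}(2) applies.
\end{proof}

\section{The multi-component CKP hierarchy}

The times are now $t_k^\alpha$ with $1\le\alpha\le N$ and $k$ odd, and $\d=\sum_\alpha\d_{t_1^\alpha}$. Let $E_\alpha$ be the diagonal matrix units, and let $*$ include transposition. A solution is an $N\times N$ matrix operator $\Psi=1+\sum_{j\ge1}\omega_j\d^{-j}$ such that
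\begin{equation}\label{mckp}
\Psi^*=\Psi^{-1},\qquad \d_{t_k^\alpha}\Psi=-(L^kR_\alpha)_-\Psi,
\end{equation}
where $L=\Psi\d\Psi^{-1}$ and $R_\alpha=\Psi E_\alpha\Psi^{-1}$. This is the normalization of \cite{Z}. The constant diagonal matrix in the Lax operator of \cite{LL} only rescales the times.

Put $\xi_\alpha=\sum_kt_k^\alpha z^k$ and
\[
w=\Psi\sum_\alpha E_\alpha e^{\xi_\alpha},\qquad M=\Psi\Big(\sum_{\alpha,k}kt_k^\alpha E_\alpha\d^{k-1}\Big)\Psi^{-1}.
\]
Then $M^pL^sR_\alpha w=z^s\d_z^pwE_\alpha$. We regard the rows $w_1,\dots,w_N$ of $w$ as $\C^N$-valued functions, and we use the form $\la f,g\ra=\Res f(z)^Tg(-z)$.

The bilinear identity of the hierarchy is $\la w_\alpha(t),w_\beta(t')\ra=0$ \cite{Z}. Sato's correspondence holds as in Section 2, with maps $K:\C^N[z]\to z^{-1}\C^N[[z^{-1}]]$ satisfying \eqref{iso} \cite{S,D}. Formula \eqref{res} holds with $\la Bw,\d^jw\ra$ read as the matrix of pairings of rows. Analytic solutions are defined by the same growth condition.

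\section{Quantum torus symmetry of the multi-component CKP hierarchy}

On $N\times N$ matrices over $\mathcal R$, the adjoint $\dagger$ is transposition combined with the adjoint of each entry. Let $\mathfrak r_N$ be the Lie algebra of matrices with $P^\dagger=-P$. For $P\in\mathfrak r_N$, define $\d_P$ by \eqref{flow} and $\widehat P_-$ by \eqref{hat}, where $P$ acts on each row of $w$.

\begin{lemma}\label{msym}
The flows $\d_P$, $P\in\mathfrak r_N$, are symmetries of \eqref{mckp} on analytic solutions. They satisfy $\d_P\Psi=-\widehat P_-\Psi$ and $[\d_P,\d_Q]=\d_{[P,Q]}$, and $\d_PL$ vanishes identically only for $P=0$. If $P=P_0E_\alpha$ with $P_0\in\mathfrak r$, then $\widehat P_-$ is the sum of the series $(\widehat{P_0}R_\alpha)_-$.
\end{lemma}

\begin{proof}
The proofs of Theorem \ref{sym}(1)--(3) apply without change to vector-valued functions. The last assertion follows from $M^pL^sR_\alpha w=z^s\d_z^pwE_\alpha$.

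For faithfulness, write $P=\sum_jF_j(z)T^{\beta_j}$ and take $g=v/(z+\zeta)$ with $v\in\C^N$. The calculation leading to \eqref{test} gives
\[
\d_P(\omega_1)_{\alpha\alpha}=2\varepsilon v_\alpha\sum_j\big(v^TF_j(\zeta)\big)_\alpha\,e^{\xi_\alpha(\zeta)+\xi_\alpha(\zeta+\beta_j)}+O(\varepsilon^2).
\]
If $\d_PL=0$, then $\d$ annihilates this expression for all $v$, $\zeta$ and $\alpha$. Hence all $F_j$ vanish.
\end{proof}

\begin{theorem}\label{multi}
Take $P_{n,m}$ as in any case of Theorem \ref{main}, and define
\[
\d^{\alpha}_{n,m}\Psi=-\big(\widehat{P}_{n,m}R_\alpha\big)_-\Psi .
\]
These flows are symmetries of the $N$-component CKP hierarchy, and
\[
[\d^\alpha_{n,m},\d^\beta_{l,k}]=\delta_{\alpha\beta}(q^{ml}-q^{nk})\,\d^\alpha_{n+l,m+k}.
\]
Let $q$ not be a root of unity. Then $QT_+^{\oplus N}$ acts faithfully in this way. So does $QT_\ge^{\oplus N}$ if $|q|\ne1$ or $\tau$ is a quadratic integer, and so does $QT^{\oplus N}$ if $\tau\in\Z+\sqrt d$.
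\end{theorem}

\begin{proof}
We have $[PE_\alpha,QE_\beta]=\delta_{\alpha\beta}[P,Q]E_\alpha$ for $P,Q\in\mathfrak r$. Apply Lemmas \ref{pair} and \ref{msym}.
\end{proof}

The \emph{diagonal exponential flows} are the $\d_P$ with $P\in\bigoplus_\alpha\mathfrak eE_\alpha$. The multi-component flows considered in \cite{LL} are of this type.

\begin{theorem}\label{sharp}
Let $q$ not be a root of unity, and let $k\ge1$. The diagonal exponential flows contain a copy of $QT_+^{\oplus k}$ if and only if $k\le N$ and $\tau$ is a quadratic integer. They contain a copy of $QT^{\oplus k}$ if and only if $k\le N$ and $\tau\in\Z+\sqrt d$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{multi} with the choice in Theorem \ref{main}(c).

Conversely, write the generators of one summand as $X_a=\sum_\alpha X_a^\alpha E_\alpha$. Suppose that for every $\alpha$ there is an index $a_\alpha$ with $X^\alpha_{a_\alpha}=0$. Choose $b$, not parallel to any $a_\alpha$, such that all the vectors $b-a_\alpha$ have positive entries. By \eqref{sine}, $X_b^\alpha=0$ for all $\alpha$, which contradicts injectivity.

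So for some $\alpha$ the family $(X_a^\alpha)$ is a realization. Theorem \ref{class}(1) and (2) give the conditions on $\tau$. By Theorem \ref{class}(3), all the other summands have zero component $\alpha$. Different summands therefore determine different $\alpha$, and $k\le N$.
\end{proof}

With off-diagonal flows, the whole algebra occurs for every $q$. Let $\C_q$ be the associative algebra generated by $U^{\pm1},V^{\pm1}$ with $VU=qUV$.

\begin{theorem}\label{off}
Let $N\ge2$ and $r=\lfloor N/2\rfloor$. For every $q\ne0$, the Lie algebra $\mathfrak{gl}_r(\C_q)$ acts faithfully by symmetries of the $N$-component CKP hierarchy. In particular, so does $QT^{\oplus r}$.
\end{theorem}

\begin{proof}
Choose $\tau\ne0$ with $q=e^{2\pi i\tau}$. Then $U=q^z$ and $V=T$ embed $\C_q$ in $\mathcal E$. We follow the standard embedding $\mathfrak{gl}_r\subset\mathfrak{so}_N$. Choose vectors $v_j,v'_j\in\C^N$, $1\le j\le r$, with
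\[
v_j^Tv_k=(v'_j)^Tv'_k=0,\qquad (v'_j)^Tv_k=\delta_{jk}.
\]
The matrices $\varepsilon_{jk}=v_j(v'_k)^T$ multiply as matrix units, and $\varepsilon_{jk}\varepsilon_{lm}^T=\varepsilon_{lm}^T\varepsilon_{jk}=0$. So the algebra $\mathcal B=\sum\C_q\varepsilon_{jk}\cong M_r(\C_q)$ satisfies $\mathcal B\mathcal B^\dagger=\mathcal B^\dagger\mathcal B=0$.

By \eqref{double}, the map $P\mapsto P-P^\dagger$ is a Lie homomorphism $\mathcal B\to\mathfrak r_N$. It is injective because $(\sum_j\varepsilon_{jj})(P-P^\dagger)=P$. Now apply Lemma \ref{msym}.
\end{proof}

\section{Conclusions and Discussions}

The symmetry algebra $QT_+^{\oplus N}$ proposed in \cite{LL} does act on the $N$-component CKP hierarchy, but through different flows. For $q$ not a root of unity, theta function coefficients always give such flows, while diagonal exponential flows do so exactly when $\tau$ is a quadratic integer. When $\tau\in\Z+\sqrt d$, the symmetry extends to $N$ copies of the whole quantum torus algebra.

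The necessary conditions proved here concern the exponential flows and the setting of Proposition \ref{units}. They say nothing about the rest of the Lie algebra $c_\infty$, which contains $\mathfrak{gl}_\infty$ through the splitting into even and odd functions. We have not decided whether $QT$ embeds in $\mathfrak r$ for other values of $\tau$. We have also not determined the largest number of commuting copies when off-diagonal flows are allowed.

\begin{thebibliography}{99}

\bibitem{OS} A. Yu. Orlov, E. I. Schulman, Additional symmetries for integrable equations and conformal algebra representation, Lett. Math. Phys. 12 (1986), 171--179.

\bibitem{FFZ} D. B. Fairlie, P. Fletcher, C. K. Zachos, Trigonometric structure constants for new infinite-dimensional algebras, Phys. Lett. B 218 (1989), 203--206.

\bibitem{NT} T. Nakatsu, K. Takasaki, Melting crystal, quantum torus and Toda hierarchy, Commun. Math. Phys. 285 (2009), 445--468.

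\bibitem{LH} C. Z. Li, J. S. He, Quantum torus symmetry of the KP, KdV and BKP hierarchies, Lett. Math. Phys. 104 (2014), 1407--1423.

\bibitem{WL} N. Wang, C. Z. Li, Quantum torus algebras and B(C) type Toda systems, J. Nonlinear Sci. 27 (2017), 1957--1970.

\bibitem{LC} C. Z. Li, J. P. Cheng, Quantum torus symmetries of multicomponent modified KP hierarchy and reductions, arXiv:1907.04688.

\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara, T. Miwa, KP hierarchies of orthogonal and symplectic type. Transformation groups for soliton equations VI, J. Phys. Soc. Japan 50 (1981), 3813--3818.

\bibitem{HTFM} J. S. He, K. L. Tian, A. Foerster, W. X. Ma, Additional symmetries and string equation of the CKP hierarchy, Lett. Math. Phys. 81 (2007), 119--134.

\bibitem{CW} L. Chang, C.-Z. Wu, Tau function of the CKP hierarchy and non-linearizable Virasoro symmetries, arXiv:1208.1374.

\bibitem{YGC} Y. Yang, L. Geng, J. P. Cheng, CKP hierarchy and free bosons, arXiv:2105.07344.

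\bibitem{KL} V. Kac, J. van de Leur, Multicomponent KP type hierarchies and their reductions, associated to conjugacy classes of Weyl groups of classical Lie algebras, arXiv:2304.05737.

\bibitem{Z} A. Zabrodin, Tau-function of the multi-component CKP hierarchy, arXiv:2308.01161.

\bibitem{LL} Q. Liu, C. Z. Li, Quantum torus symmetries of the CKP and multi-component CKP hierarchies, arXiv:1710.10905.

\bibitem{GL} M. Golenishcheva-Kutuzova, D. Lebedev, Vertex operator representation of some quantum tori Lie algebras, Commun. Math. Phys. 148 (1992), 403--416.

\bibitem{GLTW} H. Guo, H. Li, S. Tan, Q. Wang, Trigonometric Lie algebras, affine Kac--Moody Lie algebras, and equivariant quasi modules for vertex algebras, arXiv:2207.12257.

\bibitem{R} M. A. Rieffel, $C^*$-algebras associated with irrational rotations, Pacific J. Math. 93 (1981), 415--429.

\bibitem{F} L. D. Faddeev, Discrete Heisenberg--Weyl group and modular group, Lett. Math. Phys. 34 (1995), 249--254.

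\bibitem{Sp} V. P. Spiridonov, Aspects of elliptic hypergeometric functions, arXiv:1307.2876.

\bibitem{M} Yu. I. Manin, Real multiplication and noncommutative geometry, arXiv:math/0202109.

\bibitem{D} L. A. Dickey, Soliton Equations and Hamiltonian Systems, 2nd edition, World Scientific, Singapore, 2003.

\bibitem{S} M. Sato, Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds, RIMS K\^oky\^uroku 439 (1981), 30--46.

\bibitem{SW} G. Segal, G. Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES 61 (1985), 5--65.

\end{thebibliography}
\end{document}
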